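# Complex centers for 5d gravitational indices and black saddles at all temperatures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct smooth finite-temperature saddles of the supersymmetric index of 5d supergravity by placing the centers of the harmonic functions at complex positions. For any cubic prepotential, every nondegenerate extremal Gibbons–Hawking solution with one horizon and any number of bubbles is the limit of such saddles, for every choice of rotation axis. The same holds for several horizons with matching chemical potentials. The black Saturn previously obtained by uplift from 4d violates a necessary matching condition, and we construct a smooth one. We evaluate the on-shell action without assuming toric symmetry. In minimal supergravity, thin black rings, small black lenses and small black holes in bubbling backgrounds have smooth saddles at every temperature. The critical temperature found for them earlier results from restricting the centers to be real.

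## 1 Introduction

A supersymmetric index does not depend on the temperature at which it is evaluated. In gravity it is computed by complex solutions that are supersymmetric but not extremal [1,2]. In flat space these *index saddles* are obtained by splitting each horizon pole of the harmonic functions into two poles [3,4].

Boruch, Emparan, Iliesiu and Murthy [5] used this idea to obtain 5d saddles for black rings, lenses and Saturns with three or four centers at real positions. They found that the action reproduces the extremal entropy, and that a ring can dominate over the BMPV black hole, which they called the index enigma. They also found that each saddle disappears above a critical temperature, while noting that this assumes real centers.

Cassani, Ruipérez and Turetta [6,7] classified the rod structures of saddles with collinear centers. They allowed complex distances and derived the quantization conditions. The action of these toric saddles is known from localization [8,9]. To our knowledge there is no general existence theorem, and the lost saddles have not been shown to continue to smooth geometries at high temperature.

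In this paper we let the centers move in $\mathbb C^3$ and prove four results.

1. If $\mathrm{Re}\,(x_a-x_b)^2>0$ for all pairs of centers, a contour joins the centers to real infinity. We give sufficient conditions for the geometry over it to be smooth everywhere (Theorem 1). No triangle inequality is needed.
2. Every nondegenerate extremal solution whose horizons are in chemical equilibrium has smooth saddles at low temperature, with arbitrary rotation axes (Theorem 2).
3. The action is a sum over centers, independent of their positions and of the temperature. At fixed charges it gives the total extremal entropy (Theorem 3).
4. Thin rings and small horizons of spherical or lens topology in bubbling backgrounds have smooth saddles for all $\beta>0$ (Theorems 4 and 5).

We also correct two points of [5]. Its two flat-space solutions with two horizons have no smooth uplift. The charges it uses to illustrate the enigma admit no ring, although other charges do exhibit the enigma.

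By a saddle we mean a smooth, nondegenerate complex solution on a real manifold with the boundary conditions of the index. We do not determine which saddles lie on the integration cycle.

Section 2 contains the general construction, and section 3 applies it to rings, lenses and Saturns. Section 4 describes the moduli space, and section 5 lists open questions.

## 2 General construction of index saddles with complex centers

We first recall the local solution and then make it global. After that we solve the resulting conditions near an extremal solution and compute the action.

### 2.1 The local solution

For vectors $a^I,b^I$ we write
$$(ab)_I=\tfrac12C_{IJK}a^Jb^K,\qquad a^2=(aa),\qquad a^3=\tfrac13\,a\cdot a^2,$$
with wedge products understood for forms. The scalars obey $X^3=1$, and the action is
$$S=\frac1{16\pi G}\int\Big(R\star1-\tfrac12a_{IJ}\,dX^I\wedge\star dX^J-\tfrac12F\cdot\mathcal G-\tfrac13A\cdot F^2\Big).\tag{2.1}$$
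Here $a_{IJ}=(X^2)_I(X^2)_J-C_{IJK}X^K$ and $\mathcal G_I=a_{IJ}\star F^J$.

Supersymmetric solutions with a Gibbons–Hawking base [10,11,12] are determined by harmonic functions $H=(V,K^I,L_I,M)$ on $\mathbb R^3$. Their symplectic product is
$$\langle H,H'\rangle=VM'-MV'+\tfrac12(K\cdot L'-L\cdot K').$$
The fields are
$$ds^2=-Z^{-2}e^2+Z\big(V^{-1}(\theta^\psi)^2+V\,dx^2\big),\qquad F=-d(ue)+\Theta,\tag{2.2}$$
where $e=\theta^t+\mu\theta^\psi$, $u=X/Z$, and
$$ZX^2=L+\frac{K^2}V,\qquad \mu=M+\frac{K\cdot L}{2V}+\frac{K^3}{V^2},\qquad \Theta=d\Big(\frac KV\theta^\psi\Big)-*dK .$$
The forms $\theta^\psi=d\psi+\dots$ and $\theta^t=dt+\dots$ satisfy
$$d\theta^\psi=*dV,\qquad d\theta^t=*\langle H,dH\rangle .\tag{2.3}$$
The volume form is $ZV\,\theta^\psi\wedge\theta^t\wedge d^3x$.

We take
$$H=H_\infty+\sum_a\frac{\gamma_a}{r_a},\qquad \gamma_a=(h_a,k_a,l_a,m_a)=h_a\big(1,\kappa_a,-\kappa_a^2,\tfrac12\kappa_a^3\big),\qquad h_a\neq0 .\tag{2.4}$$
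Asymptotic flatness sets $\sum h_a=1$ and $H_\infty=(0,0,\ell,-\tfrac12\ell\cdot\sum k_a)$, with $\ell=X_\infty^2$. A common shift of all the $\kappa_a$ is a gauge transformation.

To treat the locus $V=0$, introduce $y^I$ by $y^2=VL+K^2$. Expanding with (2.4) gives
$$y^2=V\ell-\sum_{a<b}\frac{h_ah_b(\kappa_a-\kappa_b)^2}{r_ar_b},\qquad \langle\gamma_b,\gamma_a\rangle=\tfrac12h_ah_b(\kappa_a-\kappa_b)^3 .\tag{2.5}$$
Set $D=y^3$, $\mathcal Q=ZV=D^{2/3}$ and $\Lambda=V^2\mu$. Then $X=y/D^{1/3}$, $u=Vy/D$, and
$$ds^2=-\frac{V^2(\theta^t)^2+2\Lambda\,\theta^t\theta^\psi}{\mathcal Q^2}+\frac{D^2-\Lambda^2}{V^2\mathcal Q^2}(\theta^\psi)^2+\mathcal Q\,dx^2,\tag{2.6}$$
$$F=d(\Phi\theta^\psi-u\theta^t)-*dK,\qquad \Phi=\frac KV-\mu u=\frac{DK-\Lambda y}{VD}.$$

Call $y$ *nondegenerate* if $y^3\ne0$ and $\det(C_{IJK}y^K)\ne0$. Call $(H,y)$ *regular* if $y$ is nondegenerate and, when $V=0$, also $y=\pm K$.

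Near a regular pair, $y$ is a locally unique holomorphic function of $H$, so regularity is an open condition. Near $V=0$ one finds $D=\pm\Lambda+O(V^2)$, so the apparent poles in (2.6) cancel. The determinant of the metric in this coframe is $-\mathcal Q^2\neq0$. All fields are therefore holomorphic and nondegenerate at regular pairs.

### 2.2 From complex centers to smooth saddles

We consider the index
$$\mathrm{Tr}\,(-1)^Fe^{-\beta(E-X_\infty\cdot Q)}\,e^{4\pi i(\alpha J_L+\varphi\cdot Q)} .\tag{2.7}$$
In terms of two real angles of period $4\pi$, its boundary conditions are
$$\psi=\vartheta^1+\alpha\vartheta^2,\qquad t=\tau\vartheta^2,\qquad A\to A_\infty=(c-X_\infty)\,dt,$$
where $\tau=-i\beta/4\pi$ and $c=-\varphi/\tau$.

Let the centers be $x_a=s_a+i\eta_a\in\mathbb C^3$. Call them *admissible* if $\mathrm{Re}\,(x_a-x_b)^2>0$ for all $a\ne b$. Equivalently,
$$L_0=\max_{a\neq b}\frac{|\eta_a-\eta_b|}{|s_a-s_b|}<1 .$$
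A *contour* is a map $x(s)=s+i\eta(s)$, $s\in\mathbb R^3$, where $\eta$ is smooth, has compact support, equals $\eta_a$ near $s_a$, and has Lipschitz constant less than one.

**Lemma.** *For admissible centers and any $L_1\in(L_0,1)$, there is a contour with Lipschitz constant at most $L_1$ and $|\eta|\le\max|\eta_a|$.*

*Proof.* Set $\eta=\eta_a$ for $|s-s_a|\le\epsilon$ and $\eta=0$ for $|s|\ge1/\epsilon$. For small $\epsilon$ this map is $L_1$-Lipschitz. By Kirszbraun's theorem [13], a Lipschitz map from a subset of one Euclidean space to another extends to the whole space with the same constant. Project the extension onto the ball of radius $\max|\eta_a|$ and mollify at scale $\epsilon/2$. ∎

On a contour $\mathrm{Re}\,(x-x_a)^2\ge(1-L_1^2)|s-s_a|^2$. The principal root $r_a=\sqrt{(x-x_a)^2}$ is thus smooth and nonzero for $s\ne s_a$. It satisfies
$$|\arg r_a|\le\arctan L_1,\qquad |\mathrm{Im}\,r_a|\le|\mathrm{Im}(x-x_a)| .\tag{2.8}$$
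The Jacobian $1+i\,\partial\eta/\partial s$ is invertible. By covariance, a holomorphic solution therefore pulls back to a nondegenerate complex solution.

**Theorem 1.** *Let $\mathcal L$ be the real lattice such that the periods of $F$ lie in $4\pi\mathcal L$. Suppose admissible centers satisfy the following conditions.*

*(i) There are coprime integers $(v_a,n_a)$ and vectors $p_a\in\mathcal L$, with $\sum v_a=1$ and $\sum n_a=0$, such that*
$$h_a=v_a+n_a\alpha,\qquad k_a=p_a+n_a\varphi .$$

*(ii) With $H_a=H-\gamma_a/r_a$,*
$$\langle H_a(x_a),\gamma_a\rangle=\tau n_a .\tag{2.9}$$

*(iii) On some contour there is a continuous branch $y$ with $(H,y)$ regular away from the centers. Moreover $r_a^{1/2}y$ has a nondegenerate limit at each center, and $|s|^{1/2}y\to X_\infty$ at infinity.*

*Then (2.2) defines a smooth supersymmetric saddle of (2.7).*

For collinear centers, (i) and (ii) are the conditions of [6,7]. The local analysis below adapts that of Lorentzian bubbling solutions [12,14].

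*Proof.* Write $\theta^\psi=\theta^1+\alpha\theta^2$ and $\theta^t=\tau\theta^2$. By (2.3), (i) and (ii), the fluxes of $d\theta^1$ and $d\theta^2$ around $s_a$ are $-4\pi v_a$ and $-4\pi n_a$. Hence $\theta^1,\theta^2$ exist as complex connection forms on a principal $T^2$ bundle over $B=\mathbb R^3\setminus\{s_a\}$. The gauge field is
$$A=\Phi\theta^\psi+(c-u)\theta^t+\xi,\qquad d\xi=-*dK-c\,d\theta^t .\tag{2.10}$$
The flux of $d\xi$ around $s_a$ is $4\pi(k_a-n_a\varphi)=4\pi p_a$, so $\xi$ is also a connection. By (iii), all fields are smooth on this bundle.

Each connection may be changed by an exact complex form on $B$. Using cutoff functions, we can therefore choose the connections separately near each center and near infinity. At infinity the usual choice gives the required boundary conditions.

Near $s_a$ the bundle is $S^1\times(\mathbb R^4\setminus0)$, projected by the Hopf map, because $(v_a,n_a)$ are coprime. We add the circle $S^1\times\{0\}$. Here $r=r_a$ is real. Let $\theta_H$ be the Hopf form, with $d\theta_H=*d(1/r)$. The following are smooth on $\mathbb R^4$:
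$$r,\qquad x^i,\qquad r\theta_H,\qquad r\theta_H^2+\frac{dx^2}r,\qquad dx^i\wedge\theta_H+\frac{*dx^i}{r}.$$
The last two are the flat metric and its Kähler forms.

Shift $\kappa_a$ to zero and drop the label $a$ on the constants. Then $K,L,M$ have no pole, and (2.9) reads $hM(x_a)=-\tau n$. The functions $1/(rV)$ and $(\mu-M)/r$ are smooth. So are $X$ and $Z^{\pm1}$, by (iii). Choose integers with $vn'-nv'=1$, put $h'=v'+n'\alpha$, and let $\vartheta$ be the angle on $S^1$. We can take
$$\theta^\psi=h\theta_H+h'd\vartheta+A',\qquad \theta^t=\tau n\,\theta_H+\tau n'd\vartheta+\omega,$$
with $A'$ smooth on $\mathbb R^3$. Then $V^{-1}(\theta^\psi)^2+Vdx^2$ is smooth, and at $r=0$ it equals $h$ times the flat metric. Also
$$e=\big[\omega+h\,(M-M(x_a))\,\theta_H\big]+(\tau n'+\mu h')\,d\vartheta+\mu A'+h(\mu-M)\theta_H .$$
By (2.3), the exterior derivative of the bracket is $h\,\partial_iM\,(dx^i\wedge\theta_H+*dx^i/r)$ plus a smooth form. It therefore has a smooth Hopf-invariant primitive. The bracket differs from this primitive by an exact form from the base, which we absorb into $\omega$.

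Thus $e$ is smooth. At $r=0$ we have $e(\partial_\vartheta)=\tau/h\ne0$, so the metric is nondegenerate there. The field $F$ in (2.2) is smooth too, and the gauge bundle extends because $H^2(S^1\times S^3,\mathbb Z)=0$.

Finally, the Killing spinors are $T^2$-invariant. Being parallel for the supercovariant connection, they extend wherever the fields are smooth. Since $B$ is simply connected, they are globally defined for the $T^2$-invariant spin structure, which is the one in (2.7). ∎

### 2.3 An obstruction for several horizons

Reference [5] imposes (2.9) but not (i). Let us show that the condition on $h_a$ cannot be dropped.

The Kaluza–Klein connection of the 4d reduction is $\theta^\psi+f\theta^t$, with
$$f=\frac{g_{t\psi}}{g_{\psi\psi}}=\frac{\mu}{\mu^2-Z^3/V}.$$
At a pole with $n_a=1$ we found $\mu=-\tau/h_a$, so $f=-h_a/\tau$ there. Join two such poles by a path. The thermal circle over the path sweeps out a two-sphere in the 4d geometry. The Kaluza–Klein flux through this sphere is $4\pi\tau\,\Delta f=\pm4\pi(h_a-h_b)$. A circle bundle with $\psi\sim\psi+4\pi$ therefore requires
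$$h_a-h_b\in\mathbb Z .\tag{2.11}$$

In [5], the north pole of a horizon with D6 charge $\Gamma^0$ has $h=\Gamma^0/2+i\delta^0$, with $\delta^0$ real. All horizons must then have the same $\delta^0$ and the same parity of $\Gamma^0$. The black Saturn of [5] has D6 charges $(1,0)$, and its bound state of a black hole and a lens has $(-1,2)$. Neither has a smooth uplift, for any real values of the other charges.

### 2.4 Saddles for general extremal solutions

An *extremal seed* consists of $N$ distinct real points $\bar x_i$ with charges $\Gamma_i$, and harmonic functions $H=H_\infty+\sum\Gamma_i/r_i$. The $(h,k)$ components of each charge lie in $\mathbb Z\times\mathcal L$. A *nut* has a charge of the form (2.4) with $h=\pm1$. A *horizon* has $\Gamma_i=\gamma_i^++\gamma_i^-$, a sum of two charges of the form (2.4), and we define $\Sigma_i$ by
$$\langle\gamma_i^+,\gamma_i^-\rangle=i\Sigma_i .$$
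Let $H^{(i)}$ denote $H$ without the terms belonging to object $i$. We require three properties.

- The bubble equations $\langle H^{(i)}(\bar x_i),\Gamma_i\rangle=0$ hold.
- Condition (iii) holds on $\mathbb R^3$, except at the horizons. There $r_iy$ tends to a nondegenerate vector $y_i=\sqrt{-h_i^+h_i^-}\,(\kappa_i^+-\kappa_i^-)$.
- For each horizon, $|\arg\Sigma_i|<\pi/4$.

The bubble equations sum to zero identically. We call the seed *nondegenerate* if their differential with respect to the positions has the maximal rank $N-1$.

Regular Lorentzian multi-center solutions are seeds. For them $\gamma^-=\overline{\gamma^+}$ is the attractor decomposition of the charge [3], with $\mathrm{Im}\,\kappa^+$ in the Kähler cone. Then $\Sigma=4|h^+|^2(\mathrm{Im}\,\kappa^+)^3>0$, and the horizon entropy is $4\pi^2\Sigma/G$.

The seed is *in equilibrium* at $(\alpha,\varphi)$ if
$$(h_i^+,k_i^+)\in(\alpha,\varphi)+\mathbb Z\times\mathcal L\quad\text{for every horizon}.\tag{2.12}$$
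For one horizon this only defines $(\alpha,\varphi)$. That common potentials constrain the charges of several black holes was also observed in 4d in [15].

**Theorem 2.** *Take a nondegenerate seed in equilibrium and any real unit vector $\mathbf n_i$ for each horizon. For all sufficiently large $\beta$ there is a smooth saddle with centers $z_i$ for the nuts and $z_i\pm d_i\mathbf n_i$ for the horizons, where*
$$z_i=\bar x_i+O(1/\beta),\qquad d_i=2\pi\Sigma_i/\beta+O(1/\beta^2).$$

*Proof.* Give $\gamma_i^\pm$ the integer $n=\pm1$, and give the nuts $n=0$. Condition (i) follows from (2.12).

*Step 1: positions.* Add the two equations (2.9) of each horizon. The mutual term cancels. Together with the nut equations, this gives $N$ equations that are holomorphic in $(z,d)$ near $(\bar x,0)$ and sum to zero. At $d=0$ they are the bubble equations. By the implicit function theorem, varying $N-1$ suitable coordinates gives a holomorphic solution $z(d)$. The remaining equations are
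$$\frac{\Sigma_i}{2d_i}+g_i(d)=\frac\beta{4\pi},\qquad g_i=i\,\langle H^{(i)}(z_i+d_i\mathbf n_i),\gamma_i^+\rangle ,\tag{2.13}$$
with $g_i$ holomorphic at $d=0$. Write them as $d_i\,(1-4\pi g_i/\beta)=2\pi\Sigma_i/\beta$ and apply the implicit function theorem at $1/\beta=0$. This proves (ii).

The centers are admissible because $|\arg\Sigma_i|<\pi/4$. The Lemma gives a contour with $\eta=O(1/\beta)$.

*Step 2: away from the horizons.* Fix small balls of radius $\rho$ around the $\bar x_i$, and one large ball. Outside the large ball, $|s|y^2=\ell+O(1/|s|)$ and $|s|V=1+O(1/|s|)$, uniformly in $\beta$. In the ball around a nut, $r_iy^2$ and $r_iV$ converge uniformly to those of the seed, by (2.5). On the compact region between the balls, $H$ converges uniformly. Since regularity is open and $y$ is locally unique, the branch of the seed continues to a branch satisfying (iii) in all these regions.

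*Step 3: near a horizon.* Let $r_\pm$ be the distances to its two poles. In its ball, (2.5) gives
$$r_+r_-\,y^2=y_i^2+O(\rho),$$
uniformly for large $\beta$. For small $\rho$ there is a unique root $(r_+r_-)^{1/2}y=y_i+O(\rho)$. It is nondegenerate, has the required limits at both poles, and matches the branch of Step 2.

It remains to check the points with $V=0$. There $r_-/r_+=-h^-/h^++O(\rho)$ and $K=h^+(\kappa^+-\kappa^-)/r_++O(1)$. Hence $(r_+r_-)^{1/2}K=\pm y_i+O(\rho)$. Since $K^2=y^2$ at such points, local uniqueness gives $y=\pm K$. Thus (iii) holds, and Theorem 1 applies. ∎

### 2.5 The on-shell action

Shift the $\kappa_a$ so that $\sum k_a=0$, and set $q=\sum l_a$ and $m=\sum m_a$. The charges in (2.7) are $Q=\pi q/G$ and $J_L=2\pi m/G$. The weight of a saddle is $e^{-I}=e^{iS}$, where $S$ includes the Gibbons–Hawking–York term with flat-space subtraction.

**Theorem 3.** *For a saddle of Theorem 1 with all $n_a\in\{0,\pm1\}$,*
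$$I=\frac{4\pi^2i}{G}\,W,\qquad W=\sum_{n_a\ne0}\frac{k_a^3}{n_ah_a}-\sum_{n_a=0}\big(\varphi\cdot l_a+2\alpha m_a\big),\tag{2.14}$$
*up to an imaginary constant set by the phase convention for the Chern–Simons term. Suppose the poles with $n_a=\pm1$ form pairs with real total charges. Then the fixed-charge action $I_Q=I+4\pi i(\alpha J_L+\varphi\cdot Q)$ satisfies*
$$-I_Q\in\frac{4\pi^2}G\sum_i\Sigma_i+i\mathbb R .\tag{2.15}$$

As in [6,8], the Chern–Simons term must be treated in patches. We use Dirac strings in place of rods, so no third isometry is needed.

*Proof.* The trace of Einstein's equation and the Maxwell equation $d\mathcal G+F^2=0$ reduce the integrand of (2.1) to $-\frac13d(A\cdot\mathcal G)$.

Draw disjoint curves in $\mathbb R^3$ from the centers to infinity. Their preimages are submanifolds $\mathcal D_a\simeq S^1\times\mathbb R^2$. Outside thin tubes $T_a$ around them we use (2.10), with the Dirac strings of $\xi$ along the curves.

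Inside $T_a$ a smooth potential is $A_a=A+\zeta_a$. The form $\zeta_a$ is closed and invariant, with period $4\pi p_a$ around the string. Smoothness at the center requires $\zeta_a(v_a\partial_{\vartheta^1}+n_a\partial_{\vartheta^2})=-p_a$. With $c_a=c+\zeta_{a,t}$, we may take
$$(\zeta_{a,\psi},\ \tau c_a)=\begin{cases}(0,\ -k_a/n_a),&n_a=\pm1,\\ (-\kappa_a,\ \alpha\kappa_a-\varphi),&n_a=0.\end{cases}\tag{2.16}$$

For $\int A\cdot F^2$ to be independent of the position of the tubes, it must include the interface terms $\int_{\partial T_a}\zeta_a\cdot(A_aF)$. Applying Stokes' theorem and shrinking the tubes gives
$$16\pi G\,S_{\rm bulk}=-\frac13\int_\infty A\cdot\mathcal G-\frac{4\pi}3\sum_ap_a\cdot\left[\int_{\mathcal D_a}\big(\mathcal G+(A_aF)\big)+\int_{\partial\mathcal D_a}(\zeta_aA_\infty)\right].\tag{2.17}$$
The last term is the corner term that refers the Chern–Simons action to the smooth boundary potential $A_\infty$. It cancels the term $-\int(\zeta_a\,\delta A_\infty)$ that a variation of $\int(A_aF)$ would leave at the end of the string.

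*Infinity.* There $\mathcal G\to-q\,\theta^\psi\wedge\mathrm{vol}_{S^2}$, so
$$\int_\infty A\cdot\mathcal G=64\pi^3\tau\,(c-X_\infty)\cdot q .$$
From $Z=1+X_\infty\cdot q/3r+\dots$, the subtracted Gibbons–Hawking–York term is $-4\pi^2\tau X_\infty\cdot q/3G$. Dipole terms integrate to zero. The terms with $X_\infty$ cancel, and the total contribution of infinity to $S$ is
$$\frac{4\pi^2}{3G}\,\varphi\cdot q=-\frac{4\pi^2}{3G}\,\varphi\cdot\partial_\varphi W .\tag{2.18}$$

*Strings.* The solution obeys $\star_4\Theta=\Theta$ and $(1+\star_4)de=ZX^2\cdot\Theta$ on the Gibbons–Hawking base [11,12]. These imply
$$\iota_t\mathcal G=2(u\Theta)-u^2de=2(uF)+d(u^2e).$$
Using also $\iota_tA_a=c_a-u$ and $\iota_tF=du$, we obtain
$$\iota_t\big(\mathcal G+(A_aF)\big)=d\big[u^2e+((u+c_a)A_a)\big].$$
The integral over $\mathcal D_a$ in (2.17) is therefore $16\pi^2\tau\,[\chi(\infty)-\chi(s_a)]$. Here $\chi$ is the $\psi$ component of the last bracket:
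$$\chi=\big((u+c_a)(K/V+\zeta_{a,\psi})\big)-\mu\,(uc_a).$$
At infinity, $\chi=((X_\infty+c_a)\zeta_{a,\psi})$. At the center, $K/V=\kappa_a$ and $\mu c_a=\kappa_a+\zeta_{a,\psi}$, so $\chi=(c_a(\kappa_a+\zeta_{a,\psi}))$. The corner term equals $16\pi^2\tau\,((c-X_\infty)\zeta_{a,\psi})$.

The square bracket in (2.17) is thus
$$16\pi^2\tau\big[(c\,\zeta_{a,\psi})-(c_a\kappa_a)\big]=16\pi^2\,\partial W/\partial p_a ,$$
where the equality follows from (2.16) in both cases. Adding (2.18) gives
$$S=-\frac{4\pi^2}{3G}\Big(\varphi\cdot\partial_\varphi+\sum_ap_a\cdot\partial_{p_a}\Big)W .$$
Since $W$ is homogeneous of degree three in $(\varphi,p_a)$, this is (2.14).

*Fixed charges.* We need $W+\varphi\cdot q+2\alpha m$, in which the nuts cancel. For a given pair, write
$$(\alpha,\varphi)=\tfrac12(h^+-h^-,\,k^+-k^-)-(\tilde v,\tilde p),$$
where $\tilde v,\tilde p$ are real by (i). The terms involving a single pole then cancel, and the pair contributes
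$$\langle\gamma^+,\gamma^-\rangle-\tilde p\cdot(l^++l^-)-2\tilde v\,(m^++m^-).$$
This is $i\Sigma$ plus a real number, which proves (2.15). ∎

## 3 Index saddles for black rings, lenses and Saturns

We now specialize to minimal supergravity, where $a^2$ and $a^3$ are ordinary powers, $a\cdot b=3ab$ and $\ell=1$. Condition (iii) then says that $\mathcal Q=y^2$ has no zero on the contour and that $r_a\mathcal Q$ has a nonzero limit at each center.

### 3.1 Saddle I: A black ring at all temperatures

Take a nut with $h_0=1$, $\kappa_0=0$, and a pair
$$h_\pm=\mp i\delta,\qquad \kappa_\pm=-\lambda\pm ij,\qquad \delta,\lambda,j>0 .$$
Set
$$P=2\delta j,\qquad w=\lambda-ij,\qquad R=\lambda^2-j^2/3 .$$
The pair has total charge $(0,P,2\lambda P,\frac32PR)$ and $\Sigma=P^2j$. For $R>0$ these are the charges of the extremal ring of [16], which sits at distance $R$ from the nut.

The equations (2.9) are linear in the inverse distances. Their general solution has one free parameter $\sigma$:
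$$r_{0+}=\frac{w^3}{\sigma-3ij},\qquad r_{0-}=\frac{\bar w^3}{\sigma+3ij},\qquad \frac\beta{4\pi}=\frac{P^2j}{r_{+-}}+\frac\delta2\big[3(\lambda+P)-\sigma\big].\tag{3.1}$$
The saddle of [5] has $\sigma=\sigma_*=\mathrm{Re}(w^3)/R$, for which $r_{0\pm}=R$. Real centers then require $r_{+-}\le2R$, that is, $\beta\geq\beta_{\rm cr}$.

**Theorem 4.** *Every ring saddle continues smoothly to an interval of $\beta$ below $\beta_{\rm cr}$. There is an absolute constant $\epsilon_0>0$ such that, if $P,j<\epsilon_0\lambda$, a continuous family of smooth saddles with these charges covers all $\beta>0$.*

*Proof.* Let $\mathcal N=r_0r_+r_-\mathcal Q$. From (2.5),
$$\mathcal N=r_+r_-+P^2r_0+P\lambda(r_++r_-)+i\delta\,(r_+-r_-)(r_0-\lambda^2+j^2).\tag{3.2}$$
It suffices to show that $\mathrm{Re}\,\mathcal N>0$ on the whole contour. For real centers this is evident, including at $\beta_{\rm cr}$.

We keep $x_\pm=(0,0,\pm a)$ real and deform the contour only in a ball $B_0$ around $s_0$. Outside $B_0$ the distances $r_\pm$ are real, so (2.8) gives
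$$\mathrm{Re}\,\mathcal N\ge r_+r_-+\delta\,\big(2j\lambda-|\mathrm{Im}\,x_0|\big)(r_++r_-).\tag{3.3}$$

For the first claim, keep $\sigma=\sigma_*$ and take $a$ slightly larger than $R$, with $x_0=(i\sqrt{a^2-R^2},0,0)$. Then $\mathrm{Re}\,\mathcal N>0$ outside $B_0$ by (3.3), and inside by continuity.

For the second claim, let $\epsilon=\max(P,j)/\lambda$. All implied constants below are absolute. Follow the real branch from $\beta=\infty$ until $a=\lambda^2/4$. Then hold $a$ fixed and increase $\sigma$ from $\sigma_*$ to $3(\lambda+P)+8Pj^2/\lambda^2$. By (3.1), $\beta$ decreases linearly to zero.

Along this path $\nu=\lambda/\sigma$ lies in $[\frac13-O(\epsilon),1+O(\epsilon)]$, and
$$r_{0\pm}=\lambda^2\nu\,\big[1\mp3i(1-\nu)\,j/\lambda+O(j^2/\lambda^2)\big].$$
These distances are realized by $x_0=(\rho_0,0,z_0)$, with
$$z_0=\frac{r_{0-}^2-r_{0+}^2}{4a},\qquad \rho_0^2=\mathrm{Re}(r_{0+}^2)-a^2-z_0^2 .$$
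Here $z_0$ is imaginary. The coordinate $\rho_0$ is real for small $\epsilon$, because $\frac19>\frac1{16}$. Since $\nu^2(1-\nu)\le\frac4{27}$,
$$|z_0|=j\lambda\,\big|12\nu^2(1-\nu)+O(\epsilon)\big|\le\big(\tfrac{16}9+O(\epsilon)\big)j\lambda<2j\lambda .\tag{3.4}$$

Let $B_0$ have radius $\lambda^2/10$. Take $x=s+(0,0,z_0f(s))$, where $0\le f\le1$ is supported in $B_0$, equals one near $s_0$, and has $|\nabla f|\le20/\lambda^2$. This is a contour for small $\epsilon$.

Outside $B_0$, (3.3) and (3.4) give $\mathrm{Re}\,\mathcal N>0$. Inside $B_0$, all three distances are $O(\lambda^2)$ with imaginary parts $O(j\lambda)$, and $|s-s_\pm|\ge\lambda^2/5$. Hence $\mathrm{Re}(r_+r_-)\ge\lambda^4/30$. The next two terms of (3.2) have nonnegative real part. The real part of the last term is $O(\delta j\lambda^3)=O(\epsilon\lambda^4)$. So $\mathrm{Re}\,\mathcal N>0$ there too. ∎

By Theorem 3, every member of this family has $-\mathrm{Re}\,I_Q$ equal to the entropy of the extremal ring.

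**The index enigma.** The example in [5] has a ring with no D2 charge, which means $\lambda=0$. Then $R=-j^2/3<0$, so that ring does not exist. For general $\lambda$, the BMPV black hole with the same $Q$ and $J_L$ has
$$\Sigma_{\rm BMPV}^2=(P^2+2\lambda P)^3-\big(P^3+3\lambda P^2+\tfrac32PR\big)^2 .$$
It follows that
$$\Sigma_{\rm ring}^2-\Sigma_{\rm BMPV}^2=P^2\big(\tfrac94R^2+9\lambda PR-8\lambda^3P\big).$$
For $\lambda=P$ and $R=7P^2/9$, both objects exist, with $\Sigma^2_{\rm ring}=\frac{24}{36}P^6$ and $\Sigma^2_{\rm BMPV}=\frac{11}{36}P^6$. So the enigma does occur. Ring dominance at large spin was discussed in [17,18].

### 3.2 Saddle II: Small black lenses and black holes at all temperatures

Start from a real horizonless solution (2.4) with $k_i\in\mathcal L$ and $h_i=\pm1$, except that one marked center $\bar x_*$ may have any integer $h_*=v\ne0$. We assume the following.

- The function $\mathcal Q$ is positive, and $r_i\mathcal Q$ has a positive limit at each center.
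- The bubble equations hold and have rank $N-1$.
- The function $U(x)=\langle H^{(*)}(x),\gamma_*\rangle$ has nonzero gradient at $\bar x_*$.

For example, take $(h,\kappa)=(-1,0)$ and $(2,-\lambda)$ at distance $\lambda^2/3$, with the second center marked. Then $r_0r_*\mathcal Q=2r_0-r_*+2\lambda^2>0$, and the other two conditions are immediate.

Fix a real $\delta$ and replace the marked center by the pair
$$h_\pm=\frac v2\mp i\delta,\qquad \kappa_\pm=\kappa_*-\frac{2\delta j}v\pm ij .$$
This preserves $h_*$ and $k_*$. It describes a horizon $S^3/\mathbb Z_{|v|}$ with $\Sigma=4|h_+|^2j^3$. The example gives the black lens of [19].

**Theorem 5.** *For all sufficiently small $j>0$, a continuous family of smooth saddles with these charges covers all $\beta>0$.*

*Proof.* Let $\mathbf e_2$ be the unit vector along $\nabla U(\bar x_*)$, and let $\mathbf e_1$ be a unit vector orthogonal to it. Put the two poles at $z_*\pm d\,\mathbf n$, with the complex unit vector
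$$\mathbf n=\cosh\epsilon\;\mathbf e_1+i\sinh\epsilon\;\mathbf e_2 .$$
Here $\epsilon>0$ is small and fixed. Step 1 of Theorem 2 applies with $j$ as an additional parameter. It leaves the single equation (2.13), with $g(d,j)$ holomorphic near the origin.

At $d=0$ the positions are real and $\langle H^{(*)},\gamma^++\overline{\gamma^+}\rangle=0$. Hence $g_0=g(0,j)$ is real.

At $j=0$ we have $\gamma^\pm=h_\pm\gamma_*/v$ and $h_+U(x_+)+h_-U(x_-)=0$. Therefore
$$g(d,0)=\frac{i|h_+|^2}{v^2}\big[U(x_+)-U(x_-)\big]=-c_0d+O(d^2),\qquad c_0=\frac{2|h_+|^2}{v^2}|\nabla U|\sinh\epsilon>0 .$$
In particular $g_0=O(j)$. Equation (2.13) becomes
$$\big[c_0+O(j+|d|)\big]d^2+\Big(\frac\beta{4\pi}-g_0\Big)d-\frac\Sigma2=0 .\tag{3.5}$$

Without the error term, (3.5) has one negative root and one positive root $d_0$. For every $\beta>0$,
$$d_0\le|g_0|/c_0+\sqrt{\Sigma/2c_0}=O(j).$$
On the circle $|d-d_0|=\epsilon d_0$, the quadratic has modulus at least $c_0\epsilon(1-\epsilon)d_0^2$, while the error is $O(j)\,d_0^2$. By Rouché's theorem, for small $j$ there is exactly one root inside the circle, for all $\beta>0$. It depends continuously on $\beta$.

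These centers have $L_0=O(\epsilon)+O(j)$. We can thus choose a contour with $\eta=O(j)$ and $|\arg r_a|=O(\epsilon)$. Outside a ball of radius $\rho$ around $\bar x_*$, Step 2 of Theorem 2 applies as $j\to0$, uniformly in $\beta$. Inside the ball, (2.5) gives
$$r_+r_-\mathcal Q=4|h_+|^2j^2+Z_*(h_+r_-+h_-r_+)+O\big((\rho+j)(|r_+|+|r_-|)\big).$$
Here $vZ_*>0$ is the limit of $r_*\mathcal Q$ in the horizonless solution, so $\mathrm{Re}(Z_*h_\pm)>0$. For small $\epsilon$, the real part of the second term is at least a fixed positive multiple of $|r_+|+|r_-|$. Choosing first $\epsilon$, then $\rho$, then $j$ small gives $\mathrm{Re}(r_+r_-\mathcal Q)>0$, and Theorem 1 applies. ∎

### 3.3 Saddle III: Concentric rings and a black Saturn

Take any number of rings around one nut [11], with common $\delta$ and $\lambda$ and with $P_i-P_j\in2\mathcal L$. Since $k_i^+=P_i/2+i\delta\lambda$, they are in equilibrium. Their mutual symplectic products vanish. The bubble equations therefore only fix the distances to the nut, $R_i=\lambda^2-j_i^2/3>0$, and are nondegenerate. Also $\mathcal Q=VL+K^2>0$. Theorem 2 gives smooth low-temperature saddles for arbitrary relative orientations of the rings.

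For a Saturn, take a ring with $\delta=\frac34$ and set
$$\alpha=-\tfrac{3i}4,\qquad \varphi=\tfrac{3i}4\lambda\big(1-\tfrac i2\big).$$
Replace the nut by a horizon with $(h^+,k^+)=(\alpha,\varphi)$ and $(h^-,k^-)=(1-\alpha,-\varphi)$. Equilibrium holds if $P$ and $P/2-3\lambda/8$ lie in $\mathcal L$. Using $\alpha(1-\alpha)=\frac34(1-\frac i2)^2$, the central black hole has
$$h=1,\qquad k=0,\qquad l=\tfrac34\lambda^2,\qquad \Sigma=\frac{3\lambda^3}{8(1-i/2)} .$$
Thus $\arg\Sigma=\arctan\frac12<\pi/4$.

The bubble equation is nondegenerate and places the ring at distance $\lambda^2/4-j^2/3$, which we take to be positive. The functions $V$ and $L$ are positive and $K$ is real, so $\mathcal Q>0$. Theorem 2 then gives a smooth black Saturn at low temperature. Its $J_L$ is complex, so it is a saddle of the grand-canonical index (2.7), with action (2.14).

## 4 The moduli space of complex saddles

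A nondegenerate real seed with $N=N_{BH}+N_{NUT}$ centers lies in a family of dimension $2N-2$, after removing translations. Theorem 2 adds a two-sphere of axes for each horizon. In equilibrium the resulting saddles depend on
$$4N_{BH}+2N_{NUT}-2$$
real parameters, compared with $2N_{BH}+N_{NUT}$ for real centers [5].

The difference matters even at low temperature. With one horizon and real centers, the imaginary part of the equation for nut $i$ is
$$\mathrm{Im}\langle\gamma^+,\Gamma_i\rangle\Big(\frac1{r_{i+}}-\frac1{r_{i-}}\Big)=0 .$$
For generic charges, every nut must then lie in the plane bisecting the two poles. Real centers can therefore reach only coplanar extremal solutions, while complex centers reach all nondegenerate ones.

## 5 Discussion

We have associated smooth index saddles to general extremal multi-center solutions in equilibrium and computed their action. Two questions remain open.

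**Temperature dependence.** For the families of Theorems 4 and 5, neither the existence of a saddle nor its action depends on $\beta$. The loss of real solutions is therefore not by itself evidence that the index jumps. We have not proved existence at all temperatures for rings that are not thin, including the enigmatic example of section 3.1. Our mechanism also does not apply to an isolated BMPV black hole, whose two-center equations have no free parameter besides the axis.

**The integration cycle.** We have not tested these metrics against the allowability criterion of [20,21], nor computed the one-loop measure on their moduli space. Deciding which saddles contribute requires an integration cycle in the space of complex centers. At low temperature, the family of section 4 is a natural candidate.
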